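\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\F}{\mathbb F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\PG}{\textup{PG}}
\newcommand{\AG}{\textup{AG}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\Tr}{\textup{Tr}}
\newcommand{\tr}{\textup{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[O'Nan configurations and the classical unitals]{On O'Nan configurations in translation planes and a local characterization of the classical unitals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Piper's conjecture for the polar unitals and the Buekenhout unitals arising from quadrics, in all finite translation planes. We also prove that an abstract unital is classical as soon as the points of a single block give rise to inversive planes.
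\end{abstract}

\maketitle

\section{Introduction}

By a unital of order $n$ we mean a $2$-$(n^3+1,n+1,1)$ design. A polarity of a projective plane of order $n^2$ is \emph{unitary} if its absolute points and non-absolute lines form such a design, which is then called a \emph{polar unital}. The polar unital of $\PG(2,q^2)$ is the Hermitian curve, and any unital isomorphic to it is called \emph{classical}.

Translation planes provide two large sources of unitals. Buekenhout \cite{Bu} constructed unitals from ovoidal cones and from nonsingular quadrics of $\PG(4,q)$ in translation planes of order $q^2$ whose kernel contains $\F_q$. Metz \cite{Me} showed that the cones give nonclassical examples even in $\PG(2,q^2)$. Secondly, many semifield planes, of unbounded dimension over the kernel, have unitary polarities. The book \cite{BE} is a general reference.

An \textbf{O'Nan configuration} consists of four blocks that meet pairwise in six distinct points. There is none in a classical unital \cite{ON}, and Piper \cite{Pi} conjectured that every other unital has one. The conjecture has been approached in two ways. The first is to add hypotheses. Wilbrink \cite{Wi} proved it under two further conditions, imposed at every point, the second of which he showed to be superfluous in even order; see also \cite{Hu,HW}. Stroppel \cite{St} proved it for unitals that admit translations at every point. The second way is to find the configuration in particular families. This was done for polar unitals in Dickson planes in \cite{HLTW}, and for some unitals in shift planes in \cite{TZ}. Feng and Li \cite{FL} did it for the nonclassical orthogonal Buekenhout-Metz unitals and the Buekenhout-Tits unitals in $\PG(2,q^2)$, and Jackson and Wild \cite{JW1,JW2} found larger configurations in the former.

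This paper contributes to both approaches. Section 2 collects the results that we quote. In Section 3 we prove the conjecture for a class of abstract unitals defined by quadratic maps. In Section 4 we show that, in an arbitrary finite translation plane, a polar unital or a Buekenhout unital arising from a quadric has an O'Nan configuration unless the plane is Desarguesian and the unital is classical (Theorem \ref{thm_tp}). This covers every unitary polarity of every finite semifield plane, and every Buekenhout unital of odd order. In Section 5 we assume neither an embedding nor any automorphisms. The first step of Wilbrink's proof attaches an inversive plane to each of the $n^3+1$ points. We show that such planes at the $n+1$ points of one block already force the unital to be classical, with no other hypothesis (Theorem \ref{thm_local}). Piper's conjecture in full generality is not settled here.

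\section{Preliminaries}

All unitals have order greater than $2$, and $q>2$ is a power of a prime $p$. For $x\in\F_{q^2}$ we write $\bar x=x^q$, $N(x)=x\bar x$ and $\Tr(x)=x+\bar x$, and $\tr$ is the trace from $\F_{q^2}$ to $\F_p$. For $X,Y\in\F_q^2$, the matrix with columns $X,Y$ is written $(X|Y)$, and its determinant is $[X,Y]$.

A spread $\cS$ of the hyperplane at infinity $\Sigma_\infty$ of $\AG(4,q)$ defines a translation plane of order $q^2$. Its affine lines are the planes of $\AG(4,q)$ whose line at infinity is in $\cS$, and its points at infinity are the members of $\cS$. Two kinds of quadrics of $\PG(4,q)$ give unitals in this plane \cite{Bu}. An elliptic cone meeting $\Sigma_\infty$ in a line of $\cS$ gives an \emph{orthogonal Buekenhout-Metz unital}. A nonsingular quadric meeting $\Sigma_\infty$ in a regulus of $\cS$ gives a \emph{nonsingular Buekenhout unital}. For odd $q$ every ovoid of $\PG(3,q)$ is a quadric, so Buekenhout's constructions give nothing else.

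An \emph{inversive plane} of order $n$ is a $3$-$(n^2+1,n+1,1)$ design, and its blocks are called circles. The circles through a point, with that point deleted, are the lines of the \emph{derived} affine plane. The inversive plane is \emph{Miquelian} if a derived plane can be identified with the $\F_q$-plane $\F_{q^2}$ so that the remaining circles are the sets $N(x-m)=r$ with $r\neq0$. Equivalently, it consists of the plane sections of an elliptic quadric.

We use the following known results. Only the first is needed before Section 5.

\begin{thm}[Payne \cite{Pa}]\label{payne}
Let $q$ be even, and let $f$ be an additive permutation of $\F_q$ such that $f(k)/k$ is injective on $\F_q^*$. Then $f(k)=ak^{2^i}$ for some $a$ and $i$.
\end{thm}

\begin{thm}[Segre \cite{Se}, Thas \cite{Th75}]\label{segre}
If $q$ is odd, every oval of $\PG(2,q)$ is a conic. If $q$ is even and a hyperbolic quadric of $\PG(3,q)$ is partitioned into $q+1$ nonsingular conics, then the planes of these conics have a line in common.
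\end{thm}

The next theorem expresses the nonexistence of finite planes of Lenz class III. It is due to L\"uneburg, Yaqub, Hering and Kantor; see \cite{De,HK}.

\begin{thm}\label{lenz}
Let $O$ be a point and $\ell$ a line not through $O$ in a projective plane of finite order $n$. If for each $P\in\ell$ the group of elations with centre $P$ and axis $OP$ has order $n$, then the plane is Desarguesian.
\end{thm}

\begin{thm}[Thas \cite{Th94}, Dembowski \cite{De}, Brown \cite{Br}]\label{miquel}
An inversive plane of odd order with a Desarguesian derived plane is Miquelian. An inversive plane of even order consists of the plane sections of an ovoid of some $\PG(3,q)$, and it is Miquelian if one of these sections is a conic.
\end{thm}

We also record some linear algebra. For $0\ne v\in\F_q^2$, put $E_v=\{x\in M_2(\F_q):xv=0\}$.

\begin{lemma}\label{fields}
Let $E$ be a $2$-dimensional subspace of $M_2(\F_q)$ whose nonzero elements are invertible.
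\begin{enumerate}
\item[(a)] We have $E=\{(X|AX):X\in\F_q^2\}$, where $K_E:=\F_q[A]$ is a field of order $q^2$, and $K_EE=E$.
\item[(b)] For $v\neq0$, the bijection $E\to\F_q^2$, $x\mapsto xv$, carries $\det$ to a multiple of the anisotropic form $[X,AX]$. Two such subspaces have the same field if and only if their forms are proportional.
\item[(c)] On the left $K_E$-space $M_2(\F_q)$, the function $\det$ is a nondegenerate Hermitian form, and its isotropic $1$-spaces are the $E_v$. Hence $\SL(2,q)$ is the affine part of a Hermitian curve whose points at infinity are the $E_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maps $x\mapsto xv$ are injective on $E$. Taking first columns gives (a), where $A$ has no eigenvalue in $\F_q$. Fix $0\ne x_0\in E$. For $x=\kappa x_0$ with $\kappa\in K_E$, we have $\det x=\det\kappa\,\det x_0$ and $[xv,Axv]=\det\kappa\,[x_0v,Ax_0v]$. The linear map $A\mapsto[X,AX]$ has the scalar matrices as its kernel, and (b) follows. For (c), identify $\F_q^2$ with $K_E$. Every matrix is then a map $z\mapsto\alpha z+\beta\bar z$, of determinant $N(\alpha)-N(\beta)$. The $E_v$ are $q+1$ left $K_E$-subspaces on which $\det$ vanishes.
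\end{proof}

\section{O'Nan configurations in unitals of quadratic type}

Let $V,W,T$ be elementary abelian groups of orders $q^2,q,q$. Let $Q:V\to W$ be a map such that $Q(-x)=Q(x)\neq0$ for $x\ne0$ and such that
\[
B(x,y):=Q(x+y)-Q(x)-Q(y)
\]
is biadditive. For each $m\in V$, let $g_m:V\to T$ be an additive map; the dependence on $m$ is arbitrary. Consider the following subsets of $(V\times T)\cup\{\infty\}$, where $x,m\in V$, $0\ne r\in W$ and $t\in T$:
\[
F_x=(\{x\}\times T)\cup\{\infty\},\qquad M(m,r,t)=\{(y,g_m(y)+t):Q(y-m)=r\}.
\]
If these $q^2+q^3(q-1)$ sets are the blocks of a unital, we denote that unital by $\cU(Q,g)$ and say that it has \emph{quadratic type}. The aim of this section is the following theorem.

\begin{thm}\label{thm_quad}
Suppose that no O'Nan configuration of $\cU(Q,g)$ has a block through $\infty$. Then $\cU(Q,g)$ is classical. Moreover, the groups $V$ and $W$ can be identified with $\F_{q^2}$ and $\F_q$ so that
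\[
Q(x)=N(x),\qquad g_m(x)=g_0(x)+\Gamma(x\bar m),
\]
where $\Gamma:\F_{q^2}\to T$ is additive and maps $\ker\Tr$ bijectively onto $T$.
\end{thm}

The hypothesis of the theorem is in force throughout the section. For $r\ne0$ we call $\{y:Q(y-m)=r\}$ a \emph{circle with centre} $m$; it has $q+1$ points. Put $x^\perp=\{m:B(x,m)=0\}$. We first determine $Q$, and then the maps $g_m$.

\begin{lemma}\label{basic}
The following statements hold.
\begin{enumerate}
\item[(a)] If $x\neq0$, then $|x^\perp|=q$.
\item[(b)] If $m\ne m'$ and $0\neq d\in(m-m')^\perp$, then $g_m(d)\ne g_{m'}(d)$.
\item[(c)] Circles with different centres have at most two common points.
\item[(d)] The subgroups $x^\perp$, $x\ne0$, form a spread $\cS_Q$ of $V$. All nonzero elements $m$ of a member $S\in\cS_Q$ have the same $m^\perp$, which we denote by $S^\perp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Exactly $q^2$ blocks not through $\infty$ meet both $F_0$ and $F_x$. They are the blocks $M(m,Q(m),t)$ with $B(x,m)=Q(x)$. So this equation has $q$ solutions $m$, and they form a coset of $x^\perp$.

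(b) By (a) there is $x$ with $B(d,x-m)=-Q(d)$. Then $x$ and $x+d$ lie on a circle with centre $m$ and on one with centre $m'$. Take blocks above these circles that meet above $x$. They cannot meet again above $x+d$.

(c) If $x_1,x_2,x_3$ were common points, two blocks above the circles that meet above $x_3$ would form an O'Nan configuration with $F_{x_1}$ and $F_{x_2}$.

(d) Fix $x\ne0$, and let $D$ be the union of the subgroups $m^\perp$ with $0\ne m\in x^\perp$. The centres of the $q$ circles through $0$ and $x$ form a coset of $x^\perp$, and $y$ is on the one with centre $m$ if and only if $B(y,m)=Q(y)$. So $y$ is on exactly one of them if and only if $B(y,\cdot)$ is injective on $x^\perp$, that is, $y\notin D$. By (c) there are $q(q-1)$ such points $y$. Hence $|D|=q$, and $m^\perp=D$ whenever $0\neq m\in x^\perp$. Both assertions follow.
\end{proof}

\subsection{The map $Q$}

\begin{lemma}\label{ring}
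Let $S$ be an abelian group of order $q$, and let $\circ:S\times S\to W$ be symmetric and biadditive, without zero divisors. Suppose that at least $q$ endomorphisms $\alpha$ of $S$ have an adjoint, that is, an endomorphism $\alpha^*$ with $\alpha x\circ y=x\circ\alpha^*y$ for all $x,y$. Then $S$ and $W$ can be identified with $\F_q$ so that $x\circ y=xy$.
\end{lemma}
\begin{proof}
The endomorphisms with an adjoint form a ring $R$, which is closed under $*$. If $\alpha\in R$ and $\alpha x=0$ for some $x\neq0$, then $\alpha^*=0$ and so $\alpha=0$. Thus $R$ is a finite division ring, hence a field, and $S$ is a vector space over it. It follows that $|R|=q$ and $S=Re$ for some $e$. The map $\lambda(\alpha)=\alpha e\circ e$ is an additive bijection $R\to W$ with $\lambda(\alpha)=\lambda(\alpha^*)$. So $\alpha^*=\alpha$, and $\alpha e\circ\beta e=\lambda(\alpha\beta)$.
\end{proof}

\begin{lemma}\label{norm}
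We can identify $V$ with $\F_{q^2}$ and $W$ with $\F_q$ so that $Q=N$.
\end{lemma}
\begin{proof}
Every anisotropic binary quadratic form over $\F_q$ is equivalent to $N$. So it suffices to find additive coordinates in which $Q$ is a quadratic form over $\F_q$.

Suppose that $q$ is odd, and take $S\in\cS_Q$. As $B(x,x)=2Q(x)$, we have $V=S\oplus S^\perp$. The $q$ members of $\cS_Q$ other than $S^\perp$ are graphs $\{x+\varphi x\}$ of additive maps $\varphi:S\to S^\perp$. The member perpendicular to such a graph has the form $\{y-\varphi^*y:y\in S^\perp\}$, where $\varphi^*:S^\perp\to S$ satisfies $B(\varphi x,y)=B(x,\varphi^*y)$. Fix one of the maps $\varphi_0\ne0$. Both $\varphi_0$ and $\varphi_0^*$ are bijective, and
\[
B(\varphi_0^{-1}\varphi x,\varphi_0^*y)=B(\varphi x,y)=B(x,\varphi^*y).
\]
So each $\varphi_0^{-1}\varphi$ has an adjoint with respect to $B|_{S\times S}$. By Lemma \ref{ring} we may assume that $S=W=\F_q$ and $B(x,y)=xy$ on $S$. Put $\delta=\varphi_0^*\varphi_0$. Since $B(\varphi_0x,\varphi_0y)=x\,\delta(y)$ is symmetric, we have $\delta(y)=\delta(1)y$. Hence $Q(x+\varphi_0y)=(x^2+\delta(1)y^2)/2$.

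Suppose that $q$ is even. Now $B(x,x)=0$, so $S^\perp=S$ for all $S\in\cS_Q$. Take distinct $S,S'\in\cS_Q$. The members other than $S'$ are graphs of maps $\varphi:S\to S'$ with $B(x,\varphi y)=B(y,\varphi x)$. Fix $\varphi_0\neq0$ and put $x\circ y=B(x,\varphi_0y)$. Each $\varphi_0^{-1}\varphi$ is its own adjoint, so Lemma \ref{ring} applies. Writing $(x,y)$ for $x+\varphi_0y$, we get $V=\F_q^2$ and $B((x,y),(x',y'))=xy'+x'y$.

For $v\ne0$, the map $k\mapsto Q(kv)$ is therefore an additive permutation of $\F_q$. If $Q(kv)/k=Q(k'v)/k'=c$ with $k\ne k'$, then $0,kv,k'v$ lie on a circle with centre $m$ whenever $B(v,m)=c$, contrary to Lemma \ref{basic}(c). By Theorem \ref{payne}, $Q(kv)$ is a monomial in $k$. In particular
\[
Q(x,y)=xy+ax^\sigma+by^\tau,
\]
where $ab\ne0$ and $\sigma,\tau<q$ are powers of $2$. If $\sigma\ne2$, then $Q(kx,k)=xk^2+ax^\sigma k^\sigma+bk^\tau$ is a monomial in $k$ for at most one $x\neq0$, a contradiction. So $\sigma=2$, and likewise $\tau=2$.
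\end{proof}

\subsection{The maps $g_m$}

From now on $Q=N$ and $B(x,y)=\Tr(x\bar y)$, and we view $V=\F_{q^2}$ as an affine plane over $\F_q$. The reflection in the line $\ell=m+\F_qd$ is
\[
s_\ell(x)=m+(d/\bar d)(\bar x-\bar m).
\]
In every characteristic its set of fixed points is $\ell$, and it preserves each circle with centre on $\ell$. Consequently $s_\ell(x)-x\in d^\perp$.

Let $m_1,m_2,m_3$ be noncollinear, and let $s_{ij}$ be the reflection in the side $m_im_j$. Define
\[
h(x)=\sum(g_{m_i}-g_{m_j})(s_{ij}(x))=\sum(g_{m_i}-g_{m_j})(s_{ij}(x)-x).
\]
Here and below, such sums run over $ij=12,23,31$. The map $h:V\to T$ is additive up to a constant.

\begin{lemma}\label{nozero}
The map $h$ has no zero.
\end{lemma}
\begin{proof}
Suppose that $h(x)=0$ and that $x$ is on no side of the triangle. We can then choose $t_1,t_2,t_3$ so that, among the blocks $M_i=M(m_i,N(x-m_i),t_i)$, each pair $M_i,M_j$ meets above $s_{ij}(x)$. The vectors $s_{ij}(x)-x$ are nonzero and lie in three different subspaces $(m_i-m_j)^\perp$. So these three intersection points are distinct and are not on $F_x$. Each $M_i$ meets $F_x$, and hence $M_1,M_2,M_3,F_x$ form an O'Nan configuration, which is excluded.

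Thus the zero set $Z$ of $h$ lies in the union of the sides. It contains no vertex, by Lemma \ref{basic}(b). Assume that $Z\neq\emptyset$. Then $Z$ is a coset of a subgroup of order at least $q$, and so it meets at least two sides. We use barycentric coordinates.

Suppose that some side contains two points of $Z$, say with difference $(0,e,-e)$. Let $y\in Z$ be on another side, say $y=(y_1,0,y_3)$. Then $(y_1,e,y_3-e)\in Z$, which forces $e=y_3$. So only one difference $e$ occurs. Therefore $p=2$, the first side has exactly two points of $Z$, and each other side has at most one. Hence $q=4$. But then $e=1$ and $y$ is a vertex, a contradiction.

So each side has at most one point of $Z$. Then $q=3$, and $Z$ consists of the three midpoints. This gives $h(m_i)=-h(m_j)$ for all $i\neq j$, whence $h(m_1)=0$, again a contradiction.
\end{proof}

Fix a nonzero additive map $\chi:T\to\F_p$, and define $u_m\in\F_{q^2}$ by $\chi(g_m(x))=\tr(u_m\bar x)$.

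\begin{lemma}\label{affine}
There is $z\in\F_{q^2}$ such that $u_m=u_0+zm$ for all $m\in V$.
\end{lemma}
\begin{proof}
For a triangle as above, put $d_{ij}=m_i-m_j$ and $z_{ij}=(u_{m_i}-u_{m_j})/d_{ij}$. The additive part of $\chi\circ h$ is $x\mapsto\tr\bigl(x\sum z_{ij}\bar d_{ij}\bigr)$. If $\chi\circ h$ is constant, we therefore have
\[
\sum z_{ij}\bar d_{ij}=0=\sum z_{ij}d_{ij}.
\]
These two linear equations in the $z_{ij}$ are independent, and $(1,1,1)$ solves both. So the $z_{ij}$ are equal, and the three points $(m_i,u_{m_i})$ are collinear in $\AG(2,q^2)$.

Now let $a\in V$, and let $\ell$ be a line of $V$ not through $a$. For $m\in\ell$ put
\[
k_m(x)=(g_m-g_a)(s_{am}(x))-g_m(s_\ell(x)),
\]
where $s_{am}$ is the reflection in the line $am$. For distinct $m,m'\in\ell$, the difference $k_m-k_{m'}$ is the map $h$ of the triangle $m,a,m'$. By Lemma \ref{nozero}, $m\mapsto k_m(x)$ is a bijection from $\ell$ to $T$ for every $x$. With $\zeta=e^{2\pi i/p}$, this gives
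\[
\sum_{m\in\ell}\zeta^{\chi(k_m(x))}=0\qquad\text{for all }x\in V.
\]
Each summand is a nonzero multiple of a character of $V$, and distinct characters are linearly independent. So no character occurs exactly once. Hence for each $m\in\ell$ there is $m'\in\ell\setminus\{m\}$ such that $\chi\circ(k_m-k_{m'})$ is constant.

Given $a\ne m$, apply this to each of the $q$ lines of $V$ that pass through $m$ and miss $a$. We find that the line of $\AG(2,q^2)$ joining $(a,u_a)$ and $(m,u_m)$ contains at least $q+2$ points of the graph of $u$. If the graph had a point off this line, then joining it to these $q+2$ points would exhibit at least $1+(q+2)(q+1)>q^2$ points of the graph. So the graph is a line.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_quad}]
Put $\Gamma=g_1-g_0$. By Lemma \ref{affine}, each $\chi$ takes the same value $\tr(zm\bar x)$ on $g_m(x)-g_0(x)$ and on $\Gamma(x\bar m)$. So these two elements are equal. By Lemma \ref{basic}(b), $\Gamma$ is injective on $1^\perp=\ker\Tr$. Hence $(x,y)\mapsto(x,g_0(x)+\Gamma(y))$ is a bijection from the affine Hermitian curve $\Tr(y)=N(x)$ to $V\times T$. It sends vertical lines to the blocks $F_x$, and a secant $y=x\bar m+c$ to the block $M(m,N(m)+\Tr(c),\Gamma(c))$. So it extends to an isomorphism of unitals.
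\end{proof}

\section{O'Nan configurations in polar and Buekenhout unitals}

We can now prove our main result on embedded unitals.

\begin{thm}\label{thm_tp}
Let $\Pi$ be a finite translation plane. Let $\cU$ be a polar unital, an orthogonal Buekenhout-Metz unital or a nonsingular Buekenhout unital of $\Pi$. If $\cU$ contains no O'Nan configuration, then $\Pi$ is Desarguesian and $\cU$ is classical.
\end{thm}

The first two cases reduce to the following lemma, in which $Q$ and $g_m$ are maps as in Section 3.

\begin{lemma}\label{model}
Suppose that the affine part of $\Pi$ is $V\times W\times T$, with the lines $x=\textup{const}$ and
\[
\{(x,B(x,m)+b,g_m(x)+t):x\in V\},\qquad m\in V,\ b\in W,\ t\in T.
\]
Suppose that the points $(x,Q(x),t)$ and the vertical point at infinity form a unital $\cU$ without O'Nan configurations. Then $\Pi$ is Desarguesian and $\cU$ is classical.
\end{lemma}
\begin{proof}
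The displayed line meets $\cU$ where $Q(x-m)=b+Q(m)$. So $\cU\cong\cU(Q,g)$, and Theorem \ref{thm_quad} applies. The map $(x,y)\mapsto(x,\Tr(y),g_0(x)+\Gamma(y))$ is then an isomorphism from $\AG(2,q^2)$ to the affine part of $\Pi$.
\end{proof}

\subsection{The polar case}

Suppose that $\Pi$ is not Desarguesian, and let $q^2$ be its order. We derive the usual coordinates for a polarity; compare \cite{Ga}. The translation line $\ell_\infty$ is unique \cite{De}, so every collineation fixes it. Its pole $P$ is a translation point. The elations with centre $P$ fix $\ell_\infty$, so $P\in\ell_\infty$. Thus $\Pi$ is coordinatized by a semifield $(V,+,\circ)$, with $P$ as the vertical point at infinity. Let $\ell_{m,c}$ be the line $y+c=m\circ x$. Using translations and shears, we may assume that $(0,0)$ is absolute with polar $\ell_{0,0}$.

The polarity conjugates the horizontal translations to the shears with axis $x=0$, and it normalizes the group of vertical translations. So the polar of $(m,c)$ is $\ell_{\alpha(m),c^*}$, where $\alpha$ and $*$ are additive bijections of $V$. Put $H(x,m)=\alpha(m)\circ x$. The relation $y+c^*=H(x,m)$ between $(x,y)$ and $(m,c)$ is symmetric. Hence $c^{**}=c$ and $H(x,m)^*=H(m,x)$.

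The affine part of $\cU$ has the equation $y+y^*=Q(x)$, where $Q(x)=H(x,x)$. Every vertical line is a secant. So the kernel $T$ and the image $W$ of $y\mapsto y+y^*$ have order $q$, and $Q$ takes values in $W$. As $\ell_{0,0}$ is a tangent, $Q(x)\ne0$ for $x\ne0$. Also $Q(-x)=Q(x)$ and $B=H+H^*$. Choose an additive projection $\pi:V\to T$. In the coordinates $(x,y+y^*,\pi(y))$ we are in the situation of Lemma \ref{model}, with $g_m(x)=\pi(H(x,m))$. Hence $\Pi$ is Desarguesian after all, and $\cU$ is classical.

\subsection{The case of an elliptic cone}

Choose coordinates $(x,y_1,y_2)\in\F_q^2\times\F_q\times\F_q$ in which the spread line on the cone is $x=0$ and the cone is $y_1=Q(x)$, with $Q$ an anisotropic quadratic form. The other $q^2$ members of the spread are graphs of linear maps $x\mapsto(y_1,y_2)$ with invertible differences. Their first components are therefore distinct, and so they are the $q^2$ linear forms $B(\cdot,m)$. Calling the second components $g_m$, we can apply Lemma \ref{model}.

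\subsection{The case of a nonsingular quadric}

We may identify $\AG(4,q)$ with $M_2(\F_q)$ so that the affine part of the quadric is $\SL(2,q)$. After transposing if necessary, the regulus contained in $\cS$ consists of the spaces $E_v$. Lemma \ref{fields} applies to every other member $E$ of $\cS$. If all the fields $K_E$ equal one field $K$, then $\cS$ is the set of $1$-spaces over $K$. In that case $\Pi$ is Desarguesian and $\cU$ is classical.

Otherwise, take two members $\{(X|AX)\}$ and $\{(X|A'X)\}$ of $\cS$ with different fields. Then $C=A-A'$ is invertible and $C\notin\F_q[A]$. Put $Q(X)=[X,AX]$ and $Q'(X)=[X,A'X]$. We shall find a vector $z$ and distinct vectors $P_0,P_1,P_2$ such that
\begin{equation}\label{three}
Q(P_i)+[P_i,z]=1,\qquad[P_i,C(P_i-P_0)]=0\qquad(i=0,1,2).
\end{equation}
Consider then the lines $\{(X|AX+z)\}$ and $\{(X|A'X+z+CP_0)\}$ of $\Pi$. On each of them, the points with $X=P_0,P_1,P_2$ belong to $\cU$, and the two lines meet at $X=P_0$. The lines $\{(P_1|Y)\}$ and $\{(P_2|Y)\}$ meet at a point of $\cU$ at infinity. These four lines form an O'Nan configuration, which is the desired contradiction.

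\emph{Suppose that $C$ has an eigenvector $y\in\F_q^2$.} We can choose it with $Q(y)\neq-1$. For $q>3$ it suffices to rescale $y$. For $q=3$, each of $Q,Q'$ takes the value $1$ on two of the four $1$-spaces and $-1$ on the other two. Since $Q'\ne-Q$, some $y$ has $Q(y)=Q'(y)=1$, and then $[y,Cy]=0$.

Put $P_0=y$ and $P_1=-y/Q(y)$. If $[y,z]=1-Q(y)$, then
\[
Q(ky)+[ky,z]-1=(k-1)(Q(y)k+1),
\]
so \eqref{three} holds for $i=0,1$. In a basis starting with $y$, write $C=\left(\begin{smallmatrix}\alpha&\gamma\\0&\beta\end{smallmatrix}\right)$. The second equation for $P_2=(x_1,x_2)$ becomes
\[
x_2\bigl((\beta-\alpha)x_1-\gamma x_2+\alpha\bigr)=0.
\]
As $C$ is invertible and not scalar, this has a solution with $x_2\neq0$. Then $y$ and $P_2$ are independent, so we can choose $z$ with the required values of $[y,z]$ and $[P_2,z]$.

\emph{Suppose that $C$ has no eigenvector.} Identify $\F_q^2$ with $\F_{q^2}$ so that $C$ is multiplication by some $c\notin\F_q$. Write $Q(X)=aN(X)+\Tr(\gamma X^2)$. The form $[X,CX]$ is a multiple of $N$ and $C\notin\F_q[A]$, so $\gamma\ne0$. Take distinct elements $t_0=0,t_1,t_2$ of $\F_q$, and for $u\ne0$ put
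\[
P_i=\frac{u}{c-t_i},\qquad\lambda_i=\frac{N(c-t_i)}{\prod_{j\ne i}(t_i-t_j)}\in\F_q^*.
\]
The $P_i$ are pairwise independent over $\F_q$. We have $c(P_i-P_0)=t_iP_i$, which gives the second equation in \eqref{three}. Lagrange interpolation gives
\[
\sum_i\lambda_i=1,\qquad\sum_i\lambda_iP_i=0,\qquad\sum_i\lambda_iN(P_i)=0,\qquad\sum_i\lambda_iP_i^2=\kappa u^2,
\]
where $\kappa=(\bar c-c)/\prod_i(c-t_i)\ne0$. Choose $u$ with $\Tr(\gamma\kappa u^2)=1$. This is possible because the binary form is nondegenerate for odd $q$, and squaring is bijective for even $q$. Then $\sum_i\lambda_i\bigl(Q(P_i)+[P_i,z]-1\bigr)=0$ for every $z$. So the vector $z$ that satisfies the first equation in \eqref{three} for $i=0,1$ also satisfies it for $i=2$.

This finishes the proof of Theorem \ref{thm_tp}.

\section{Unitals with a block of inversive points}

Let $\cU$ be any unital of order $n$, where $n$ need not be a prime power. If a block $M$ misses a point $a$, the \emph{trace of $M$ at $a$} is the set of $n+1$ blocks through $a$ that meet $M$. We call $a$ \emph{inversive} if all traces at $a$ are circles of one inversive plane $\cI(a)$ of order $n$, whose points are the $n^2$ blocks through $a$ and an extra point $\omega_a$. These planes were introduced by Wilbrink \cite{Wi}, and they exist at all points of a classical unital. The goal of this section is a strong converse.

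\begin{thm}\label{thm_local}
A unital is classical if and only if it has a block all of whose points are inversive.
\end{thm}

One inversive point is not enough, since every Buekenhout-Metz unital has one \cite{BO}. We begin with a counting lemma.

\begin{lemma}\label{lift}
Let $a$ be inversive, let $y\ne a$ be a point, and let $A$ be the block $ay$. Each circle of $\cI(a)$ that contains $A$ but not $\omega_a$ is the trace of exactly one block through $y$.
\end{lemma}
\begin{proof}
Work in the derived plane at $A$. For a line $\ell$ missing $\omega_a$, let $\nu(\ell)+1$ be the number of blocks through $y$ with trace $\ell\cup\{A\}$. Put $\nu(\ell)=0$ if $\omega_a\in\ell$. Each block $A'\ne A$ through $a$ meets $n$ blocks through $y$ other than $A$. So $\nu$ sums to zero over the lines through any point, and hence over all lines. Summing over the points of a line $\ell$, we find that $n\nu(\ell)$ is the sum of $\nu$ over the parallel class of $\ell$. Thus $\nu$ is constant on parallel classes. Each class has a line through $\omega_a$, so $\nu=0$.
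\end{proof}

\subsection{The blocks that meet the given block}

Let $\Omega$ be a set of size $n^3-n$ and $L$ a set of size $n+1$. For each $a\in L$, let $X_a$ be a partition of $\Omega$ into sets of size $n$, called \emph{fibres}. For a fibre $u\notin X_a$, let $u^a$ be the set of members of $X_a$ that meet $u$. Consider the following conditions.
\begin{enumerate}
\item[(F1)] Fibres from different partitions share at most one point, and three fibres that meet pairwise have a common point.
\item[(F2)] For each $a\in L$ there is an affine plane $\cA_a$ of order $n$ on $X_a\cup\{\omega_a\}$ such that, for each $b\neq a$, the map $u\mapsto u^a$ is a bijection from $X_b$ to the set of lines of $\cA_a$ missing $\omega_a$.
\end{enumerate}

If $L$ is a block of inversive points, take $\Omega=\cU\setminus L$. Let $X_a$ consist of the blocks $\ne L$ through $a$, with $a$ deleted, and let $\cA_a$ be the derived plane of $\cI(a)$ at $L$. Then (F2) is Lemma \ref{lift} with $y=b$. Suppose that fibres $v,w$ met in a point $y$ and both met a fibre $u\in X_a$ missing $y$. Then the lines $v^a,w^a$ would share two points and coincide, contrary to Lemma \ref{lift}. So (F1) holds too.

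\begin{prop}\label{sl2}
Assume \textup{(F1)} and \textup{(F2)}. Then $n$ is a prime power $q$. We can identify $\Omega$ with $\SL(2,q)$, and choose representatives $v_a$ $(a\in L)$ of the $1$-spaces of $\F_q^2$, so that the members of $X_a$ are the sets $\{g:gv_a=x\}$ with $x\ne0$. Sending this set to $x$, and $\omega_a$ to $0$, is an isomorphism $\cA_a\to\AG(2,q)$.
\end{prop}

\begin{proof}
The idea is to turn each point of $\Omega$ into an isomorphism between two fixed affine planes. We write $ya$ for the member of $X_a$ through $y\in\Omega$. A \emph{ray} of $X_a$ is a line of $\cA_a$ through $\omega_a$, with $\omega_a$ deleted.

\emph{Step 1: directions.} By (F2), distinct $v,v'\in X_b$ are on the same ray if and only if no member of $X_a$ meets both, that is, if and only if $v^a$ and $v'^a$ are parallel. Hence for each ray of $X_b$ there is exactly one ray of $X_a$ such that no member of the first meets a member of the second. Call these rays \emph{associated}.

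Let $a,b,c$ be distinct, and let $v\in X_b$ and $w\in X_c$ lie on rays associated with the same ray of $X_a$. Then $v^a$ and $w^a$ are equal or disjoint. If $v$ met $w$, they would be equal, and any member of $v^a$ missing $v\cap w$ would violate (F1). So the rays of $v$ and $w$ are associated. The rays thus fall into $n+1$ classes, called \emph{directions}, and each class has one ray in every $X_a$. Distinct fibres with the same direction are disjoint.

\emph{Step 2: isomorphisms between the planes.} Call an isomorphism $\cA_a\to\cA_b$ \emph{straight} if it sends $\omega_a$ to $\omega_b$ and preserves directions. A straight automorphism is a dilatation fixing $\omega_a$, so a straight isomorphism is determined by the image of one fibre.

For $a,b\neq c$, define $\pi^c_{ab}:X_a\to X_b$ by $\pi^c_{ab}(u)^c=u^c$. This bijection preserves directions, and it maps $w^a$ onto $w^b$ for each $w\in X_c$. So it is a straight isomorphism. Let $a\ne b$, and suppose that $\pi^c_{ab}(u)=\pi^{c'}_{ab}(u)=v$ with $c\neq c'$. For $y\in u$, the fibres $yc$, $yc'$ and $v$ would then violate (F1). So the $n-1$ fibres $\pi^c_{ab}(u)$ are distinct and fill a ray. Composing two such maps if $a=b$, we conclude that for any $u\in X_a$ and $v\in X_b$ with the same direction, a unique straight isomorphism sends $u$ to $v$.

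\emph{Step 3: points as isomorphisms.} Fix $o\in L$ and $u_0\in X_o$, and let $Y$ be the set of the $n^2-1$ fibres having the direction of $u_0$. For $u\in Y\cap X_b$, let $\iota_u:\cA_b\to\cA_o$ be the straight isomorphism sending $u$ to $u_0$. For $y\in\Omega$ define
\[
f_y:Y\to X_o,\qquad f_y(u)=\iota_u(yb)\quad(u\in Y\cap X_b).
\]
By Step 2, $f_y$ maps the ray $Y\cap X_b$ bijectively onto the ray having the direction of $yb$. The $n+1$ fibres through $y$ have different directions, so $f_y$ is a bijection. Moreover,
\begin{equation}\label{samefibre}
f_y(u)=f_{y'}(u)\iff yb=y'b\qquad(u\in Y\cap X_b).
\end{equation}
In particular, $y\mapsto f_y$ is injective.

Let $c\in L$, and let $\ell$ be one of the $n-1$ lines of $\cA_c$ that miss $\omega_c$ and are parallel to the ray $Y\cap X_c$. The set $Y(\ell)=\{u:u^c=\ell\}$ lies in $Y$ and has one member in each $X_b$ with $b\ne c$. Fix one member $w\in X_d$. For $u\in Y(\ell)\cap X_b$, uniqueness gives $\iota_u=\iota_w\circ\pi^c_{bd}$. Since $yb\in(yc)^b$, we have $\pi^c_{bd}(yb)\in(yc)^d$. Comparing sizes, we obtain
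\begin{equation}\label{lines}
f_y(Y(\ell))=\iota_w\bigl((yc)^d\bigr),
\end{equation}
which is a line of $\cA_o$. There are $n^2-1$ sets $Y(\ell)$. Together with the sets $\ell_b=(Y\cap X_b)\cup\{\omega\}$, where $\omega$ is a new point, they are therefore the lines of an affine plane $\cB$ on $Y\cup\{\omega\}$. Each $f_y$, extended by $\omega\mapsto\omega_o$, is an isomorphism $\cB\to\cA_o$.

\emph{Step 4: elations.} Let $y,y'$ lie in the same member of $X_c$. By \eqref{samefibre}, the collineation $f_y^{-1}f_{y'}$ of $\cB$ fixes $\ell_c$ pointwise. By \eqref{lines}, it fixes every line parallel to $\ell_c$. So it is an elation with axis $\ell_c$ whose centre is the point at infinity of $\ell_c$. For fixed $y$, the $n$ choices of $y'$ give $n$ such elations. By Theorem \ref{lenz}, $\cB$ is Desarguesian.

Write $\cB=\F_q^2$ with $\omega=0$, and identify $\cA_o$ with $\cB$ by means of one of the maps $f_y$. The set $\{f_y:y\in\Omega\}$ then contains the identity, and it is closed under right multiplication by every transvection. So it contains $\SL(2,q)$, and it equals $\SL(2,q)$ because both have $q^3-q$ elements. Choose $v_a\in Y\cap X_a$. Since $f_y(v_a)=\iota_{v_a}(ya)$, the remaining assertions follow.
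\end{proof}

\subsection{The blocks that miss the given block}

By Proposition \ref{sl2}, a block $M$ disjoint from $L$ is a subset of $\SL(2,q)$, and its trace at $a\in L$ is $Mv_a$. This is a circle of $\cI(a)$ not through $L$, so it meets each line of $\cA_a$ in at most two points. The next lemma therefore applies to $M$.

\begin{lemma}\label{planar}
Let $M$ be a set of $q+1$ matrices in $M_2(\F_q)$. Suppose that for every $v\ne0$ the set $Mv$ consists of $q+1$ points, no three collinear. Then $M$ lies in a coset of a $2$-dimensional subspace $E$ whose nonzero elements are invertible.
\end{lemma}
\begin{proof}
It suffices to find a coset of a subspace $E$ of dimension at most $2$ that contains $M$, for then each map $x\mapsto xv$ is surjective on $E$ and hence bijective. As $|M|=1$ in $\F_q$, we may translate $M$ so that $\sum_{g\in M}g=0$. Below, $w$ denotes a nonzero row vector.

Let $q$ be even. The line at infinity misses the oval $Mv$, so the nucleus is affine, and each parallel class contains exactly one tangent. In the sum $\sum_gwgv=0$, the terms coming from secants cancel in pairs. So $w$ vanishes at the nucleus for every $w$, and the nucleus is $0$. Thus every $g\in M$ is invertible, and for all $w,v$ there is exactly one $g\in M$ with $wgv=0$. The conics $wgv=0$ therefore partition the hyperbolic quadric of rank one matrices $vw$. By Theorem \ref{segre}, $M$ spans a $2$-dimensional space.

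Let $q$ be odd. There is a polynomial $D$ over $\F_q$ such that
\begin{equation}\label{dickson}
\prod_{N(z)=1}(Z-zy-\bar zy')=D(Z,yy')-y^{q+1}-y'^{\,q+1}.
\end{equation}
Indeed, the product is homogeneous of degree $q+1$ and is invariant under $(y,y')\mapsto(zy,z^{-1}y')$ for $N(z)=1$. Regard $\phi_g=wgv$ as a polynomial in the coordinates of $w$ and $v$, and put $S=\frac12\sum_g\phi_g^2$.

Give $w$ and $v$ nonzero values over $\F_q$. By Theorem \ref{segre}, $Mv$ is an ellipse. Its centre is the sum of its points, namely $0$. So a linear bijection $\F_q^2\to\F_{q^2}$ turns $Mv$ into the set $N(z)=1$, and turns $w$ into a map $z\mapsto cz+\bar c\bar z$. Then $S$ takes the value $c\bar c$. By \eqref{dickson}, the coefficient of $Z^{q+1-k}$ in
\[
\prod_{g\in M}(Z-\phi_g)-D(Z,S)
\]
vanishes at $(w,v)$ for each $k\le q$. This coefficient is a form of bidegree $(k,k)$ vanishing on $\PG(1,q)\times\PG(1,q)$, so it is the zero polynomial. Hence the displayed difference does not involve $Z$.

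Fix $g_1\in M$, and choose $y,y'$ in an algebraic closure of $\F_q(w,v)$ with $y+y'=\phi_{g_1}$ and $yy'=S$. As polynomials in $Z$, the product $\prod_g(Z-\phi_g)$ and the product in \eqref{dickson} differ by a constant and share the root $\phi_{g_1}$. So they are equal. Every $\phi_g$ thus lies in $\{cy+\bar cy':c\in\F_{q^2}\}$, which has dimension at most $2$ over $\F_q$. Since $g\mapsto\phi_g$ is linear and injective, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_local}]
Let $L$ be a block of inversive points, and fix $a\in L$. Each block $M$ disjoint from $L$ lies in a coset of a space $E(M)$ as in Lemma \ref{planar}. As $\det=1$ on $M$, Lemma \ref{fields}(b) shows that $Mv_a$ is a nonsingular conic whose quadratic part is proportional to the form attached to $E(M)$.

The plane $\cI(a)$ is Miquelian by Theorem \ref{miquel}. For odd $q$ this holds because $\cA_a$ is Desarguesian. For even $q$, projection from the point $L$ of the ovoid maps a plane section onto the conic $Mv_a$, so this section is a conic.

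Two coordinatizations of $\cA_a$ differ by an affine semilinear map. Hence, in our coordinates, the circles not through $L$ are nonsingular conics with a common quadratic part. Since $q>2$, an oval lies on at most one nonsingular conic. By Lemma \ref{fields}(b), all the fields $K_{E(M)}$ therefore equal one field $K$.

Now identify each $b\in L$ with the point at infinity $E_{v_b}$ of the affine $K$-plane $M_2(\F_q)$. By Lemma \ref{fields}(c), the points of $\cU$ are those of a Hermitian curve. Each block lies on a line, since fibres lie in cosets of the $E_{v_b}$ and each $M$ lies in a coset of $E(M)$. So $\cU$ is classical. The converse was noted above.
\end{proof}

\subsection{A consequence for generalized quadrangles}

Kantor \cite{Ka} and K.~Thas \cite{KT} proved that a generalized quadrangle of order $s$ with two nonconcurrent axes of symmetry is $Q(4,s)$. De Bruyn and Payne \cite{DP} studied, in dual form, the weaker hypothesis of a span of regular lines. Their characterization still assumes an axis of symmetry with a Desarguesian plane. Proposition \ref{sl2} shows that a span of regular lines is enough. We use the terminology of \cite{PT}.

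\begin{cor}
A generalized quadrangle of order $s>2$ having two nonconcurrent lines whose span consists of regular lines is isomorphic to $Q(4,s)$.
\end{cor}
\begin{proof}
The $s+1$ lines $\ell_a$ of the span and their $s+1$ transversals form a grid. Let $\Omega$ be the set of $s^3-s$ points off the grid, and let $X_a$ be the partition of $\Omega$ given by the non-grid lines meeting $\ell_a$. Then (F1) is clear.

By \cite[1.3.1]{PT}, $\ell_a^\perp$ is the point set of a projective plane. Its lines are the pencils at the points of $\ell_a$ and the sets $\{\ell_a,u\}^\perp$ with $u$ disjoint from $\ell_a$. Remove the line formed by the transversals, and put $\omega_a=\ell_a$. For $u\in X_b$, the set $u^a$ is then an affine line missing $\omega_a$. Two members of $X_b$ giving the same line would meet the same transversal. They would then be concurrent and lie in a triangle, which is impossible. So (F2) holds by counting.

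The points of the grid correspond to the rays, and its lines to the partitions and the directions. Hence the quadrangle is determined by $\Omega$ and the $X_a$. By Proposition \ref{sl2}, $s$ is a prime power and these data are unique up to isomorphism. Since $Q(4,s)$ satisfies the hypothesis, the result follows.
\end{proof}

\section{Conclusion}

Feng and Li \cite{FL} found O'Nan configurations in $\PG(2,q^2)$ by prescribing their shape and solving the resulting equations. In an arbitrary semifield plane no such equations are available. We have instead used the absence of the configuration to reconstruct the field and then the Hermitian curve. This proves Piper's conjecture for the polar unitals and the Buekenhout unitals arising from quadrics, in all finite translation planes. Cones over nonclassical ovoids in non-Desarguesian planes are not covered.

For abstract unitals, Theorem \ref{thm_local} makes the conjecture equivalent to a local statement: every unital without O'Nan configurations has at least one block of inversive points. We have not been able to prove that statement.

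\end{document}
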